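\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Lifetime of $^{40}$K molecule-atom mixtures near neighboring s-wave and p-wave Feshbach resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the collisional decay of Feshbach molecules and atoms in a two-component Fermi gas when one component has a nearby p-wave resonance, as $^{40}$K does at 202 G. Virtual p-wave molecules open a decay path that weakens the usual Pauli suppression. To leading order in the interaction range we obtain the three-body loss parameter in closed form, and we find that it varies as the $-0.773$ power of the p-wave detuning. We also obtain the field dependence and magnitude of the resulting atom-molecule relaxation rate. If p-wave molecules relax at the universal capture rate, the loss parameter for one spin configuration of $^{40}$K is about 100 times that measured in $^6$Li, in van der Waals units.
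\end{abstract}

\maketitle

A magnetic Feshbach resonance can bind two fermionic atoms into a molecule whose size is set by the s-wave scattering length $a$. Regal, Greiner, and Jin found that the lifetime of such molecules in $^{40}$K rises from below 1 ms to above 100 ms as the resonance at 202 G is approached \cite{Regal}. Petrov, Salomon, and Shlyapnikov traced the trend to Fermi statistics. They predicted relaxation rates proportional to $a^{-3.33}$ for s-wave atom-molecule collisions and to $a^{-2.55}$ for molecule-molecule collisions, with prefactors left to short-range physics \cite{PSS}.

The present form of this theory relates the rate of recombination events to a three-body contact $C_3$ \cite{WL,LW,Heintze},
\begin{equation}
\Gamma=-4s(s+1)\frac{\hbar}{m}\sum_{\tau} C_3^{\tau}\,{\rm Im}\,a_3^{\tau}.
\label{contact}
\end{equation}
Here $m$ is the atomic mass, $s=1.772724$, and $\tau$ is $\uparrow\uparrow\downarrow$ or $\downarrow\downarrow\uparrow$. The number of triplets with rms separation $R<\epsilon$ is $C_3\epsilon^{2s+2}$ for small $\epsilon$. The parameter $a_3$ is defined by the zero-energy three-body wavefunction, which varies as $R^{s-2}-a_3R^{-s-2}$. It fixes the absolute lifetime, and so far it has been an empirical input, expected to be of order $\ell^{2s}$ with $\ell$ the van der Waals length. A recent measurement in $^6$Li gives $|{\rm Im}\,a_3|\approx0.4\,\ell^{2s}$ for both spin configurations \cite{Heintze}.

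In this Letter we calculate ${\rm Im}\,a_3$ for the situation found in $^{40}$K. The states used at 202 G are $\uparrow\,=|9/2,-9/2\rangle$ and $\downarrow\,=|9/2,-7/2\rangle$, and two $\downarrow$ atoms have a p-wave resonance less than 4 G away \cite{Ticknor,AB}. The p-wave molecule therefore lies only slightly above threshold, at an energy $E_p=\hbar^2k_p^2/m$ with $k_p\ell\ll1$. We show that in this limit
\begin{equation}
-{\rm Im}\,a_3^{\downarrow\downarrow\uparrow}={\cal A}\,\frac{m\beta_p}{\hbar}\,R_p\,k_p^{2-2s},\qquad {\cal A}=0.170 .
\label{main}
\end{equation}
The length $R_p$ is the p-wave effective range, and $\beta_p$ is the rate coefficient for deep relaxation of a p-wave molecule by an $\uparrow$ atom. Both can be measured independently. Since $R_p$ and $m\beta_p/\hbar$ are naturally of order $\ell$, Eq.~(\ref{main}) exceeds the usual estimate by the large factor $(k_p\ell)^{-1.545}$. We then extend the calculation to arbitrary $k_pa$ for atom-molecule collisions. This also yields the universal p-wave relaxation coefficient for any broad resonance.

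That the p-wave resonance might affect losses at 202 G was suggested when it was first observed \cite{Ticknor}, but we know of no calculation of the effect. Collisions of p-wave molecules with atoms are known to lack the stability of their s-wave counterparts \cite{DEG}. They enter cascade descriptions of loss on a p-wave resonance itself \cite{Waseem}, and loss involving a second spin component has recently been studied there \cite{cross}. We borrow the perturbative treatment of relaxation that Levinsen and Petrov used for narrow s-wave resonances \cite{LP}. The new feature here is that the decaying molecule is virtual and is fed by a strongly correlated three-body wave, which produces the anomalous power in Eq.~(\ref{main}).

We set $\hbar=m=1$ and let unlike atoms interact through a zero-range force. Two $\downarrow$ atoms with relative momentum ${\bf q}$ couple to a compact p-wave molecule of polarization $i$ with matrix element $gq_i$ \cite{GR}. The inverse molecular propagator is then $E-E_p+ig^2E^{3/2}/12\pi$. Comparison with the expansion $k^3\cot\delta=-1/V-k^2/R_p$ gives $g^2=12\pi R_p$.

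The compact molecule can meet an $\uparrow$ atom in an s-wave with no Pauli suppression. Let $b_i({\bf x})$ be the amplitude for finding the two at separation ${\bf x}$. To leading order the loss rate is
\begin{equation}
\Gamma=\beta_p\sum_i|b_i(0)|^2,
\label{rate}
\end{equation}
with $b_i$ taken to first order in $g$. The neglected terms are estimated below.

At $g=0$ the $\downarrow\downarrow\uparrow$ wavefunction at energy $E\le0$ is
\begin{equation}
\psi({\bf K},{\bf q})=4\pi\,\frac{f({\bf K}/2-{\bf q})-f({\bf K}/2+{\bf q})}{q^2+3K^2/4-E},
\label{psi}
\end{equation}
where ${\bf K}$ is the total momentum of the $\downarrow\downarrow$ pair. The function $f$ is the Fourier transform of the coefficient of $1/r$ in the wavefunction when two unlike atoms approach to distance $r$. It obeys \cite{STM}
\begin{equation}
\Big(\kappa-\frac1a\Big)f({\bf p})+\frac{1}{2\pi^2}\int\!\frac{f({\bf p}')\,d^3p'}{p^2+p'^2+{\bf p}\cdot{\bf p}'-E}=0,
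\label{stm}
\end{equation}
with $\kappa=\sqrt{3p^2/4-E}$. First-order perturbation theory gives
\begin{equation}
b_i(0)=-g\int\!\frac{d^3K\,d^3q}{(2\pi)^6}\,\frac{q_i\,\psi({\bf K},{\bf q})}{3K^2/4+k_p^2-E}.
\label{b0}
\end{equation}

The two terms of Eq.~(\ref{psi}) contribute equally. We put ${\bf p}={\bf K}/2-{\bf q}$, ${\bf l}={\bf K}-{\bf p}/2$, and $\lambda^2=\frac43(k_p^2-E)$, so that ${\bf q}={\bf l}/2-3{\bf p}/4$. The scalar part of the ${\bf l}$ integral is
\[
\int\!\frac{d^3l/(2\pi)^3}{(l^2+\kappa^2)[({\bf l}+{\bf p}/2)^2+\lambda^2]}=\frac{1}{2\pi p}\arctan\frac{p/2}{\kappa+\lambda}.
\]
The vector part reduces to this one when ${\bf l}\cdot{\bf p}$ is expressed through the difference of the two denominators. Only the p-wave component $f=({\bf e}\cdot\hat{\bf p})f_1(p)$, with ${\bf e}$ a fixed vector, survives the angular integral. The result is
\begin{align}
{\bf b}(0)&=\frac{2g\,{\bf e}}{9\pi^2}\int_0^\infty p\,f_1(p)\,w(p)\,dp,\label{b}\\
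w(p)&=\kappa-\lambda+\frac{2(p^2+\lambda^2+E)}{p}\arctan\frac{p/2}{\kappa+\lambda}.\nonumber
\end{align}
The weight $w$ grows as $p^2$ at small $p$ and as $p$ at large $p$.

We first take $E=1/a=0$. The left side of Eq.~(\ref{stm}) then multiplies $f_1=p^{-2}\kappa^{-\sigma}$ by $\kappa\Lambda(\sigma)$, where \cite{Efimov,WL}
\begin{equation}
\Lambda(\sigma)=1-\frac{\frac{4}{\sqrt3}\,\sigma\cos\frac{\pi\sigma}{6}-4\sin\frac{\pi\sigma}{6}}{(1-\sigma^2)\sin\frac{\pi\sigma}{2}} .
\end{equation}
The first positive zero is $s$, and $\Lambda'(s)=-4.676$. The regular solution is $f_1=Cp^{-2}\kappa^{-s}$. Because $1<s<2$, the integral in Eq.~(\ref{b}) converges at both ends. It is thus controlled by distances of order $1/k_p$, where the zero-range description holds.

This integral can be done exactly. With $z=p/\lambda$ the arctangent equals ${\rm Im}\ln(1+ze^{i\pi/6})$, and for $0<\mu<1$
\[
\int_0^\infty\!\frac{\ln(1+ze^{i\pi/6})}{z^{1+\mu}}\,dz=\frac{\pi e^{i\pi\mu/6}}{\mu\sin\pi\mu}.
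\]
The same formula holds for $2<\mu<3$ if the first two Taylor terms of the logarithm are subtracted. The term $\kappa-\lambda$ in $w$ supplies exactly this subtraction. Taking $\mu=\sigma\mp1$, we find for $1<{\rm Re}\,\sigma<2$
\begin{align}
&\int_0^\infty p^{-1-\sigma}w\,dp=\lambda^{1-\sigma}J(\sigma),\nonumber\\
&J(\sigma)=2\pi\,\frac{\cos\frac{\pi\sigma}{6}-\sqrt3\,\sigma\sin\frac{\pi\sigma}{6}}{(\sigma^2-1)\sin\pi\sigma},
\label{J}
\end{align}
with $J(s)=8.324$. For a unit vector ${\bf e}$, Eqs.~(\ref{rate}) and (\ref{b}) now give
\begin{equation}
\Gamma=12\pi\beta_pR_p\left[\frac{4J(s)}{9\sqrt3\,\pi^2}\right]^2|C|^2k_p^{2-2s}.
\label{door}
\end{equation}

To extract $a_3$ we equate this rate to the flux that enters from large distances. For $p\ll k_p$ the solution with loss contains the term $\eta\kappa^s$ in $p^2f_1=C(\kappa^{-s}+\eta\kappa^s)$. On the surface $r=0$ the third atom is at distance $x=\sqrt{3/2}\,R$. The transform of $({\bf e}\cdot\hat{\bf x})R^{\sigma-1}$ is $({\bf e}\cdot\hat{\bf p})\,\Gamma(2+\sigma)\,p^{-2}(\sqrt2\kappa)^{-\sigma}$ times a factor even in $\sigma$. Hence
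\begin{equation}
\eta=-2^s\,\frac{\Gamma(2-s)}{\Gamma(2+s)}\,a_3 .
\label{eta}
\end{equation}

The flux depends only on $C$ and $\eta$, so it may be computed with any convenient absorber. We add a source $j=({\bf e}\cdot\hat{\bf p})\kappa S(\kappa)/p^2$, confined to large $p$, to the right side of Eq.~(\ref{stm}). This shifts the regular part of the wavefunction at $r=0$ by $-j$. The probability current into the two contact surfaces is then
\[
16\pi\,{\rm Im}\!\int\!\frac{d^3p}{(2\pi)^3}f^*j=\frac{4}{\sqrt3\,\pi}\,{\rm Im}\!\int p^2f_1^*\,S\,d\ln\kappa .
\]
The solution is $p^2f_1=C\kappa^{-s}+\Lambda^{-1}S$, where $\Lambda^{-1}$ acts as a real symmetric convolution in $\ln\kappa$. The second term therefore drops out of the imaginary part. Its behavior at small $\kappa$ is set by the pole of $1/\Lambda$, which gives $C\eta\,|\Lambda'(s)|=\int\kappa^{-s}S\,d\ln\kappa$. Thus
\begin{equation}
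\Gamma=\frac{4}{\sqrt3\,\pi}\,|\Lambda'(s)|\,|C|^2\,{\rm Im}\,\eta .
\label{flux}
\end{equation}
Combining Eqs.~(\ref{door})--(\ref{flux}), we obtain Eq.~(\ref{main}) with
\begin{equation}
{\cal A}=\frac{2^{4-s}\,\Gamma(2+s)\,J(s)^2}{27\sqrt3\,\pi^2\,\Gamma(2-s)\,|\Lambda'(s)|}=0.170 .
\end{equation}

This result applies to any state of the gas in which $1/|a|$ and the typical wave numbers are small compared with $k_p$. The energy denominator in Eq.~(\ref{b0}) is a Yukawa kernel of range $1/\lambda$, so only close triplets contribute. For these, the many-body wavefunction factorizes into the zero-energy solution and a function of the other coordinates \cite{WL}. Equations (\ref{contact}) and (\ref{main}) therefore cover molecules, atoms, and the unitary gas alike. If the three p-wave levels are split, Eq.~(\ref{main}) holds for each one, and an isotropic gas samples their average.

Farther from the s-wave resonance $k_pa$ is not large, and $a_3$ no longer describes the loss. We now treat a molecule and a $\downarrow$ atom with relative momentum $k\ll1/a$ at arbitrary $k_pa$. We set $a=1$, $E=-1$, and ${\bf e}={\bf k}$. Following Refs.~\cite{Macek,Gogolin}, we substitute $p=(2/\sqrt3)\sinh t$ and expand in the separable modes of the problem at $1/a=0$.

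A mode of index $\sigma$ has radial dependence $K_\sigma(\varrho)/\varrho^2$, with $\varrho=\sqrt2R$ and $K_\sigma$ a modified Bessel function. In coordinate space the $\kappa$ term and the exchange term of Eq.~(\ref{stm}) are then both proportional to $K_\sigma(2x/\sqrt3)/x^2$. The large-$p$ limit fixes the ratio of the second to the first as $\Lambda(\sigma)-1$. In terms of the even function $\phi(t)=p\cosh t\,f_1$, the modes with $\sigma=i\nu$ are
\begin{equation}
\chi_\nu(t)=\coth t\,\sin\nu t-\nu\cos\nu t .
\end{equation}
These are the complete set of eigenfunctions of $-\partial_t^2+2/\sinh^2t$. On the full line their norm is $\pi(1+\nu^2)\delta(\nu-\nu')$ for $\nu,\nu'>0$.

With $h=\phi/\cosh t$, Eq.~(\ref{stm}) reads $\Lambda\phi=h$, or
\begin{equation}
h=h_0+(\cosh t-1)^{-1}(\Lambda^{-1}-1)h .
\label{h}
\end{equation}
Here $h_0$ comes from the p-wave part of the incident wave $(2\pi)^3\delta({\bf p}-{\bf k})$. Near $t=0$ we have $\chi_\nu\simeq P_\nu t^2/3$, with $P_\nu=\nu(1+\nu^2)$. It follows that $\int h_0\chi_\nu\,dt={\cal N}P_\nu$, where ${\cal N}=3\sqrt3\pi^2/2$. We define the even function $y$ by $\int h\chi_\nu\,dt={\cal N}P_\nu\,y(i\nu)$.

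The matrix elements of $v=1/(\cosh t-1)$ are elementary. One partial integration turns $\int v\chi_\nu\chi_{\nu'}dt$ into the finite part of
\[
\int(\nu\nu'v\cos\nu t\cos\nu't-v^2\sin\nu t\sin\nu't)\,dt .
\]
We evaluate this using $v''=v+3v^2$ and the finite-part transform $\int ve^{i\nu t}dt=-2\pi\nu\coth\pi\nu$. Equation (\ref{h}) becomes
\begin{align}
y(i\nu)=1-\frac{1}{3P_\nu}\int_{-\infty}^{\infty}&\!d\nu'\,(P_\nu-P_{\nu'})\coth\pi(\nu-\nu')\nonumber\\
&\times\nu'\Big[\frac{1}{\Lambda(i\nu')}-1\Big]y(i\nu').
\label{y}
\end{align}

Equation (\ref{y}) has a smooth, exponentially decaying integrand and can be iterated by hand. Each iteration reduces the error about tenfold, and trapezoidal steps of 1 and $1/2$ agree to about $10^{-3}$. The solution is listed in Table \ref{tab}. As a check, the elastic scattering volume $-(\sqrt3/24)\int\nu P_\nu(\Lambda^{-1}-1)\,y\,d\nu$ comes out as $-0.95\,a^3$, the known value \cite{LP,Alzetto}.

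Equation (\ref{y}) also gives $y(\sigma)$ for $|{\rm Re}\,\sigma|<1$, in particular $y(s-1)=1.220$ and $y(s-2)=1.202$. Beyond this strip, the relation $\phi=h\cosh t$ yields
\[
2\sigma\,y(\sigma)/\Lambda(\sigma)=(\sigma+2)\,y(\sigma+1)+(\sigma-2)\,y(\sigma-1),
\]
from which $y(s)=1.356$.

\begin{table}
\caption{Solution of Eq.~(\ref{y}), and the function $F$ that gives the atom-molecule relaxation rate in Eq.~(\ref{alpha}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\nu$ & 0 & 1 & 2 & 3 & 4\\
$y(i\nu)$ & 1.201 & 1.174 & 1.122 & 1.076 & 1.047\\ \hline
$k_pa$ & 0 & 1 & 2 & 5 & 10\\
$F$ & 9.4 & 6.7 & 4.1 & 1.4 & 0.55
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to evaluate Eq.~(\ref{b0}). We write ${\bf b}(0)=ga\,Q\,{\bf k}$ and $\sinh\theta=k_pa$. By the symmetry $\sigma\to-\sigma$, each $K_\sigma$ in the mode expansion can be replaced by a multiple of the regular Bessel function $I_\sigma$. The contour can then be moved to $1<{\rm Re}\,\sigma<s$ without crossing a pole. For each mode, $\theta$ enters only through the Yukawa integral
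\[
\int_0^\infty\! e^{-\varrho\cosh\theta}I_\sigma(\varrho)\frac{d\varrho}{\varrho^2}=\frac{e^{-\sigma\theta}(\cosh\theta+\sigma\sinh\theta)}{\sigma(\sigma^2-1)} .
\]
The remaining factor is fixed by the limit $\theta\to\infty$. There Eq.~(\ref{J}) applies to the large-$t$ form $\phi\simeq{\cal N}\int\sigma(1+\sigma)(y/\Lambda)e^{-\sigma t}d\sigma/2\pi i$. We find
\begin{equation}
Q=\frac{4}{3\sqrt3}\int\!\frac{d\sigma}{2\pi i}\,\frac{\sigma J(\sigma)y(\sigma)}{\Lambda(\sigma)}\,\frac{\cosh\theta+\sigma\sinh\theta}{e^{\sigma\theta}} .
\label{Q}
\end{equation}
As a further check, setting $y=\Lambda=1$ reproduces the value $\frac{7}{3(1+\lambda)}-\frac{\lambda-1}{9(1+\lambda)^2}$ obtained by inserting a plane wave directly in Eq.~(\ref{b}).

The incident state has norm $4\pi a$ per unit volume. Molecules therefore decay at the rate $\alpha n_\downarrow$, where $n_\downarrow$ is the density of free $\downarrow$ atoms and
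\begin{equation}
\alpha=\beta_pR_p\,a\,k^2F(k_pa),\qquad F=3Q^2 .
\label{alpha}
\end{equation}
Values of $F$ are given in Table \ref{tab}. The rate stays finite on the p-wave resonance, because the binding energy of the s-wave molecule keeps the intermediate state off shell. For $k_pa\gg1$ the pole at $\sigma=s$ gives $F\simeq21.4\,(k_pa)^{2-2s}$. Dividing by Eq.~(\ref{main}), we obtain
\begin{equation}
\alpha=126\,\frac{\hbar}{m}\,|{\rm Im}\,a_3|\,k^2a^{3-2s}.
\label{univ}
\end{equation}

Equation (\ref{univ}) holds whatever the origin of $a_3$, since any short-range loss is proportional to $|C|^2$. It supplies the coefficient of a scaling law whose exponent was already known \cite{DE}. With the measured $a_3$ of $^6$Li \cite{Heintze} it predicts a p-wave rate of $2\times10^{-14}(ka)^2$ cm$^3$/s at $a=2000\,a_0$, with no adjustable parameter.

For $^{40}$K we use $\ell=65\,a_0$, $R_p\approx50\,a_0$, and p-wave resonances at $B_p=198.3$ G (two levels) and 198.8 G \cite{AB}. We extrapolate the measured level energies linearly, with $E_p/h\approx(0.19\ {\rm MHz/G})(B-B_p)$. At the s-wave resonance this gives $1/k_p\approx360\,a_0$.

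We know of no measurement of $\beta_p$ for this pair of states. As a benchmark we take the universal capture rate \cite{IJ}, $\beta_p=6\pi\hbar\bar a/m=1.3\times10^{-10}$ cm$^3$/s. Here $\bar a=79\,a_0$ is the mean scattering length for twice the atomic $C_6$ and reduced mass $2m/3$. Equation (\ref{main}) then gives
\begin{equation}
|{\rm Im}\,a_3^{\downarrow\downarrow\uparrow}|\approx40\,\ell^{2s}.
\end{equation}
The $\uparrow\uparrow\downarrow$ configuration receives no such enhancement.

The leading correction to ${\bf b}(0)$ comes from distances $x\lesssim\ell$ and has relative size $(k_p\ell)^{s-1}\approx0.3$. Higher orders in $g$, rescattering of the compact molecule, and the s-wave effective range enter at order $k_p\ell\approx0.2$. These all vanish as $k_p\ell\to0$, but in $^{40}$K we expect them to limit the accuracy to a factor of two or three. Dipolar decay of the p-wave molecule, at a rate $\gamma\sim1$ ms$^{-1}$, has relative weight $(\gamma/\beta_pk_p^3)(k_p/k)^{2s-3}$ in a gas with typical wave number $k$. Since $\gamma/\beta_pk_p^3\sim10^{-4}$, it is negligible.

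We can now compare with Ref.~\cite{Regal}, where the peak density was $n=1.5\times10^{13}$ cm$^{-3}$. At unitarity the contact density is $\xi_3n^{(2s+5)/3}$, shared equally between the two spin configurations. The measured $\xi_3$ is $1.5(2)$ at zero temperature and about ten times larger in a nondegenerate gas \cite{Heintze}. Equations (\ref{contact}) and (\ref{main}) then give lifetimes from about 1 s down to about 0.1 s, consistent with the observed bound of 100 ms. A lithium-like $a_3$ would give lifetimes 50 times longer.

At $a=2000\,a_0$, $T=70$ nK, and $n_\downarrow=n/4$, Eq.~(\ref{alpha}) gives a molecular decay rate of only about 2 s$^{-1}$. In our model the faster decay away from resonance must come from collisions between molecules. For these, Eq.~(\ref{rate}) and dimensional analysis give the rate coefficient
\begin{equation}
\alpha_{\rm mm}=\beta_p\,\frac{R_p}{a}\,\Phi(k_pa)
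\end{equation}
in a condensate, and twice this in a thermal gas. Equations (\ref{contact}) and (\ref{main}) require $\Phi\propto(k_pa)^{2-2s}$ at large argument. The $a^{-2.55}$ law thus acquires a factor $(B-B_p)^{-0.773}$, and it gives way to $1/a$ when $k_pa\lesssim1$.

We have not solved the four-body problem for $\Phi$, and can offer only an uncontrolled estimate. Inserting an antisymmetrized product of two undistorted molecules in Eq.~(\ref{rate}) gives
\begin{align*}
\Phi(0)&\approx12\pi\int\!\frac{d^3p}{(2\pi)^3}\,\frac{(8\pi)^2\,|{\bf D}|^2}{(1+p^2)^2}\approx6,\\
{\bf D}&=\int\!\frac{d^3l}{(2\pi)^3}\,\frac{{\bf p}-{\bf l}}{(1+l^2)\big[2+\frac14({\bf l}+{\bf p})^2+\frac12(l^2+p^2)\big]}.
\end{align*}
The same approximation underestimates $F(0)$ by a factor of 2.7. At 198.5 G, where $a\approx480\,a_0$, it gives a lifetime near 2 ms for a thermal gas of molecules with density $n/4$. This is the scale observed away from resonance \cite{Regal}.

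The ratio of the $^{40}$K and $^6$Li molecular rates at equal, large $a$ does not involve $\Phi$. Scaling with the van der Waals length alone gives about 2, whereas our benchmark gives about 100. The reported excess at $a\approx110$ nm is about one order of magnitude and was attributed to the larger interaction range \cite{PSS2}. A value between our two numbers could reflect finite $k_pa$, or a $\beta_p$ below the capture rate. The existing data are therefore compatible with the mechanism but do not establish it.

In conclusion, we have derived the three-body loss parameter of a resonant Fermi gas with a neighboring p-wave resonance, and the corresponding atom-molecule relaxation rate for all $k_pa$. Both are exact to leading order in the interaction range and depend only on separately measurable properties of the p-wave molecule. The molecule-molecule rate follows up to one universal function, which remains to be computed.

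These results can be tested directly. Three $^{40}$K atoms in a tweezer should decay much faster as $\downarrow\downarrow\uparrow$ than as $\uparrow\uparrow\downarrow$, while in $^6$Li the two rates agree within about 20\% \cite{Heintze}. A balanced gas should lose nearly two $\downarrow$ atoms for each $\uparrow$ atom. Finally, shifting the p-wave level upward should lengthen the lifetime as $E_p^{0.773}$, until ordinary short-range relaxation takes over.

\begin{thebibliography}{99}
\bibitem{Regal} C. A. Regal, M. Greiner, and D. S. Jin, Phys. Rev. Lett. {\bf 92}, 083201 (2004); arXiv:cond-mat/0308606.
\bibitem{PSS} D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. {\bf 93}, 090404 (2004); Phys. Rev. A {\bf 71}, 012708 (2005).
\bibitem{WL} F. Werner and X. Leyronas, arXiv:2211.09765.
\bibitem{LW} X. Leyronas and F. Werner, arXiv:2608.15324.
\bibitem{Heintze} C. Heintze {\it et al.}, arXiv:2612.31312. We use the conventions of this reference for $R$, $C_3$, and $a_3$.
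\bibitem{Ticknor} C. A. Regal, C. Ticknor, J. L. Bohn, and D. S. Jin, Phys. Rev. Lett. {\bf 90}, 053201 (2003).
\bibitem{AB} D. J. M. Ahmed-Braun {\it et al.}, Phys. Rev. Research {\bf 3}, 033269 (2021).
\bibitem{DEG} J. P. D'Incao, B. D. Esry, and C. H. Greene, Phys. Rev. A {\bf 77}, 052709 (2008).
\bibitem{Waseem} M. Waseem, J. Yoshida, T. Saito, and T. Mukaiyama, Phys. Rev. A {\bf 99}, 052704 (2019).
\bibitem{cross} {\it Cross-component three-body recombination near a p-wave Feshbach resonance in $^6$Li}, arXiv:2612.43312.
\bibitem{LP} J. Levinsen and D. S. Petrov, Eur. Phys. J. D {\bf 65}, 67 (2011).
\bibitem{GR} V. Gurarie and L. Radzihovsky, Ann. Phys. (N.Y.) {\bf 322}, 2 (2007).
\bibitem{STM} G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP {\bf 4}, 648 (1957); D. S. Petrov, Phys. Rev. A {\bf 67}, 010703(R) (2003).
\bibitem{Efimov} V. Efimov, Nucl. Phys. A {\bf 210}, 157 (1973).
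\bibitem{Macek} G. Gasaneo and J. H. Macek, J. Phys. B {\bf 35}, 2239 (2002).
\bibitem{Gogolin} A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. {\bf 100}, 140404 (2008).
\bibitem{Alzetto} F. Alzetto, R. Combescot, and X. Leyronas, Phys. Rev. A {\bf 86}, 062708 (2012).
\bibitem{DE} J. P. D'Incao and B. D. Esry, Phys. Rev. Lett. {\bf 94}, 213201 (2005).
\bibitem{IJ} Z. Idziaszek and P. S. Julienne, Phys. Rev. Lett. {\bf 104}, 113202 (2010).
\bibitem{PSS2} D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, J. Phys. B {\bf 38}, S645 (2005).
\end{thebibliography}

\end{document}
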